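\documentclass{amsart}

\title{Functoriality of Igusa stacks by descent along the Beauville--Laszlo map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\renewcommand\paragraph{\subsection{}}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\qpbr}{\breve{\mathbb{Q}}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\af}{\mathbb{A}^{\infty}}
\newcommand{\afp}{\mathbb{A}^{p,\infty}}
\newcommand{\gx}{(\mathsf{G},\mathsf{X})}
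\newcommand{\gxp}{(\mathsf{G}',\mathsf{X}')}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Igs}{\mathrm{Igs}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\begin{abstract}
  We give a short proof of Kim's theorem that Igusa stacks are unique and
  functorial, for all Shimura data and all Hecke-stable open subsheaves. It is
  deduced from a local statement: a $G(\qp)$-equivariant map between the
  pullbacks of two sheaves along the Beauville--Laszlo map descends, provided
  that it respects Frobenius and that the target is separated by maps to rigid
  analytic varieties. The only computation is an expansion in monomials on a
  perfectoid torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
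\tableofcontents

\section{Introduction}

Fix a prime $p$, a Shimura datum $\gx$, and a place $v \mid p$ of its reflex
field $\mathsf{E}$. Put $G = \mathsf{G}_{\qp}$ and $E = \mathsf{E}_v$, let
$\{\mu\}$ be the class of the Hodge cocharacter, and let
$\Sh = \varprojlim_K \Sh_K\gx_E^\lozenge$ be the Shimura variety at infinite
level. We have the Hodge--Tate period map \cite{Sch15, CS17, Han16, PR24} and
the Beauville--Laszlo map,
\[
  \Sh \xrightarrow{\pi_\HT} \Gr = \Gr_{G,\{\mu^{-1}\},E}
  \xrightarrow{\BL} \Bun = \Bun_{G,\{\mu^{-1}\}}.
\]
Scholze's fiber product conjecture \cite[Conjecture~1.1]{Zha23} predicts that
the first map descends along the second. On the good reduction locus this was
proved by Zhang \cite{Zha23} in PEL cases, and by
Daniels--van~Hoften--Kim--Zhang \cite{DvHKZ24} for data of Hodge type. Kim then
singled out the following axioms for the descended object.

\begin{definition}[{\cite[Section~5]{Kim25}}] \label{Def:Igusa}
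  Let $U \subseteq \Sh$ be a $\underline{\mathsf{G}(\af)}$-stable open subsheaf.
  An \textit{Igusa stack} for $U$ consists of a v-stack $\Igs$ on which
  $\underline{\mathsf{G}(\afp)}$ acts, a map
  $\bar\pi_\HT \colon \Igs \to \Bun$ that is equivariant for the trivial action
  on $\Bun$, and a 2-Cartesian square
  \[ \begin{tikzcd}
    U \arrow{r}{\pi_\HT} \arrow{d} & \Gr \arrow{d}{\BL} \\
    \Igs \arrow{r}{\bar\pi_\HT} & \Bun.
  \end{tikzcd} \]
  Under the resulting isomorphism $U \cong \Igs \times_{\Bun} \Gr$, one requires
  that
  \begin{enumerate}
    \item the actions of $\underline{\mathsf{G}(\afp)}$ on $\Igs$ and of
      $\underline{G(\qp)}$ on $\Gr$ combine to the Hecke action on $U$;
    \item the automorphism $(\phi, \id)$, where $\phi$ is the absolute
      Frobenius, is the identity of $U$.
  \end{enumerate}
\end{definition}

Kim proved that these axioms force uniqueness and functoriality. His theorem is
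an ingredient in the construction of Igusa stacks for all data of abelian type
\cite{DvHKZ26}; see also \cite{Schn26} for certain cases. To our knowledge, the
proof in \cite{Kim25} has been the only one available.

\subsection{Statement of main theorems}
Our purpose is to give a new proof of \cite[Theorems~A and~B]{Kim25}. Morphisms
of Igusa stacks, and isomorphisms between them, are recalled in
\S\ref{Par:Morphism}.

\begin{maintheorem}[Kim] \label{Thm:A}
  Any two Igusa stacks for $U$ are isomorphic, by an isomorphism that is itself
  unique up to unique isomorphism.
\end{maintheorem}

\begin{maintheorem}[Kim] \label{Thm:B}
  Let $i \colon \gx \to \gxp$ be a morphism of Shimura data, and let $v'$ be the
  place of $\mathsf{E}' \subseteq \mathsf{E}$ below $v$. Let $U \subseteq \Sh$
  and $U' \subseteq \Sh'$ be Hecke-stable open subsheaves with
  $i(U) \subseteq U'$, and let $\Igs$ and $\Igs'$ be Igusa stacks for them. Then
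  there is a morphism of Igusa stacks $\Igs \to \Igs'$, and any two such
  morphisms are uniquely isomorphic.
\end{maintheorem}

Both follow formally from a descent theorem in which Shimura varieties do not
appear. The group $H = \underline{G(\qp)} \times \phi^{\mathbb{Z}}$ acts on
$\Gr$ over $\Bun$. It therefore acts on $I_{\Gr} = I \times_{\Bun} \Gr$ for
every sheaf $I$ on $\Bun$.

\begin{maintheorem} \label{Thm:C}
  Let $G/\qp$ be a connected reductive group, let $\{\mu\}$ be a class of
  minuscule cocharacters with field of definition $E$, and let $I$ and $J$ be
  sheaves on $\Bun$. Suppose that there are separated rigid analytic varieties
  $Y_j/E$ and maps $y_j \colon J_{\Gr} \to Y_j^\lozenge$ over $\Spd E$ such that
  \[
    J_{\Gr} \to \Gr \times \prod_j Y_j^\lozenge
  \]
  is injective. Then every $H$-equivariant map $I_{\Gr} \to J_{\Gr}$ over $\Gr$
  is the pullback of a unique map $I \to J$.
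\end{maintheorem}

The existence results \cite[Theorems~C and~D]{Kim25} are a separate matter, and
we do not treat them.

\subsection{Outline of the proof}
A map $I_{\Gr} \to J_{\Gr}$ over $\Gr$ has the form
$(x, g) \mapsto (\psi(x, g), g)$, and we must show that $\psi(x, g)$ does not
depend on $g$. Fix a geometric point $x$ of $I$, lying over the bundle $\PP_b$,
and one point $g_1$ of $\Gr$ over $\PP_b$. Let $C$ be the untilt attached to
$g_1$. We study the map
\[
  g \mapsto y_j(\psi(x, g), g_1) \in Y_{j,C}^\lozenge.
\]
By $G(\qp)$-invariance it is defined on
$\mathcal{F}_b^\lozenge \times_{\Spd \bar{\mathbb{F}}_p} \Spd C$, where
$\mathcal{F}_b$ is a $p$-adic period domain. This product carries two untilts,
one from each factor, and our map lives over the second. For that untilt, every
function on an open subset of the product is locally constant
(Section~\ref{Sec:Constant}). Since $\mathcal{F}_b$ is connected, the map is
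constant, as required.

Kim works instead with the uniformization map $g \mapsto (x, g) \in U$, which
lives over the untilt of the moving point $g$. Where the two untilts agree, this
map is a local isomorphism at finite level, and he identifies it near classical
points by integrating the connection of a de Rham torsor. This requires
finite-level quotients adapted to the center of $\mathsf{G}$ and the $p$-adic
Hodge theory of generalized local Shimura varieties. A further argument, using
stably v-complete adic spaces and Galois invariants of infinitesimal
neighborhoods, passes to unequal untilts; see \cite[Sections~6--10]{Kim25}.
Sections~\ref{Sec:Constant} and~\ref{Sec:Descent} below replace all of these
steps.

Several ideas are taken from \cite{Kim25}: viewing an Igusa stack as a descent
datum, using Frobenius to match two embeddings of the residue field of $E$, and
using the theorem of Gleason--Louren\c{c}o \cite{GL22} that period domains are
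connected. That theorem is an input to both proofs. The closest antecedent of
our main step is Kim's observation, exploited in \cite[Section~10]{Kim25}, that
certain spaces over $\Spd E \times \Spd E$ have very few functions.

The techniques of Section~\ref{Sec:Constant} are also well known. The
description of $\Spd \qp \times \Spd C$ by a punctured perfectoid disc is found
in \cite{Wei17}, and is used to study quasi-coherent sheaves in
\cite[Section~4.5]{ALM}. Expanding in monomials is the method of normalized
traces of Tate \cite{Tat67}, in the toric form of \cite[Section~5]{Sch13}.
Differentiating the group action goes back to Sen \cite{Sen80}.

\subsection{Outline of paper}
Section~\ref{Sec:Prelim} states the results on $\Bun_G$ that we use.
Section~\ref{Sec:Constant} proves the constancy of functions.
Theorem~\ref{Thm:C} is proved in Section~\ref{Sec:Descent}, and
Theorems~\ref{Thm:A} and~\ref{Thm:B} in Section~\ref{Sec:Functoriality}.

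\subsection{Conventions and notations}
\begin{itemize}
  \item We use v-sheaves and v-stacks on the category $\mathsf{Perf}$ of
    perfectoid spaces of characteristic $p$, as in \cite{Sch17}.
  \item We write $k = \bar{\mathbb{F}}_p$ and $\qpbr = W(k)[1/p]$. We fix an
    embedding into $k$ of the residue field $k_E$ of $E$, and put
    $\breve{E} = E \otimes_{W(k_E)} W(k)$.
  \item Rigid analytic varieties are adic spaces locally of finite type over a
    field. \textit{Geometrically connected} means nonempty and connected over
    every complete algebraically closed extension of that field.
  \item Signs of cocharacters are as in \cite{SW20, Kim25}. A prime marks an
    object attached to $\gxp$.
\end{itemize}

\section{Preliminaries} \label{Sec:Prelim}

In this section $G/\qp$ is any connected reductive group, and $\{\mu\}$ is a
geometric conjugacy class of minuscule cocharacters with field of definition
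$E$.

\paragraph \label{Par:Gr}
For $S \in \mathsf{Perf}$, the groupoid $\Bun_G(S)$ consists of the $G$-torsors
on the Fargues--Fontaine curve $\mathcal{X}_{\mathrm{FF}}(S)$. Each
$b \in G(\qpbr)$ defines a point $\PP_b \colon \Spd k \to \Bun_G$. We let
$\Bun \subseteq \Bun_G$ be the open substack corresponding to the Kottwitz set
$B(G, \{\mu^{-1}\})$.

By Beauville--Laszlo gluing, an $S$-point of $\Gr$ consists of an untilt
$S^\sharp$ over $E$, a torsor $\PP \in \Bun_G(S)$, and a trivialization of $\PP$
away from the divisor $S^\sharp$ that is meromorphic of type $\{\mu^{-1}\}$ along
it. The map $\BL$ retains only $\PP$.

The group $\underline{G(\qp)}$ acts on $\Gr$ over $\Bun_G$ by changing the
trivialization. The Frobenius of $S$ induces the identity of
$\mathcal{X}_{\mathrm{FF}}(S)$, so the absolute Frobenius of $\Bun_G$ is
canonically isomorphic to the identity. This isomorphism gives meaning to
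$(\phi, \id)$ in Definition~\ref{Def:Igusa}, and it makes the absolute Frobenius
of $\Gr$ an automorphism over $\Bun_G$. We obtain the action of
$H = \underline{G(\qp)} \times \phi^{\mathbb{Z}}$ on $\Gr$ over $\Bun_G$. These
constructions commute with pushing out torsors along a homomorphism $G \to G'$.

\begin{proposition}[{\cite[Proposition~A.9]{Rap18},
  \cite[Corollary~6.4.2]{DvHKZ24}}] \label{Prop:Surjective}
  The map $\BL$ factors through $\Bun$, and $\Gr \to \Bun$ is a surjection of
  v-stacks.
\end{proposition}

\begin{theorem}[{\cite[Theorem~5.1]{Far20}}] \label{Thm:Fargues}
  Let $C/\qpbr$ be a complete algebraically closed extension. Every $G$-torsor
  on $\mathcal{X}_{\mathrm{FF}}(\Spa C^\flat)$ is isomorphic to $\PP_b$ for some
  $b \in G(\qpbr)$.
\end{theorem}

\paragraph \label{Par:Period}
For $b$ with class in $B(G, \{\mu^{-1}\})$, the infinite level local Shimura
variety is
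\[
  \mathcal{M}_b = \Gr \times_{\Bun \times \Spd k_E} \Spd k,
\]
where $\Spd k \to \Bun$ is $\PP_b$. It classifies an untilt over $\breve{E}$, a
modification of $\PP_b$ of type $\{\mu\}$ at that untilt, and a trivialization
of the modified torsor. Without the trivialization, these data are classified by
a flag variety over $\breve{E}$. The locus where the modified torsor is trivial
at all geometric points is an open subspace $\mathcal{F}_b$ of the flag variety,
the \textit{period domain}, and the forgetful map
\[
  \mathcal{M}_b \to \mathcal{F}_b^\lozenge
\]
is a $\underline{G(\qp)}$-torsor; see \cite[Proposition~19.4.2, Theorem~22.6.2,
Section~23.3]{SW20}. In particular $\mathcal{F}_b$ is a smooth rigid analytic
variety over $\breve{E}$.

\begin{theorem}[{\cite[Theorem~1.1]{GL22}}] \label{Thm:Connected}
  For such $b$, the period domain $\mathcal{F}_b$ is geometrically connected.
\end{theorem}

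\paragraph \label{Par:Sheaves}
By a \textit{sheaf on $\Bun$} we mean a v-sheaf of sets on the category of pairs
$(S, \PP)$ with $S \in \mathsf{Perf}$ and $\PP \in \Bun(S)$. The category
$\Shv(\Bun)$ of such sheaves is equivalent to the 2-category of v-stacks
equipped with a faithful (that is, $0$-truncated) map to $\Bun$. In the latter,
a 1-morphism comes with an isomorphism between the two maps to $\Bun$, and
2-morphisms must respect it. Faithfulness implies that there is at most one
2-morphism between two given 1-morphisms.

Products in $\Shv(\Bun)$ are fiber products over $\Bun$. The object $\Gr$ covers
the final object by Proposition~\ref{Prop:Surjective}, and objects of
$\Shv(\Bun)$ over $\Gr$ are the same as v-sheaves over $\Gr$. Hence the functor
$I \mapsto I_{\Gr}$ to v-sheaves over $\Gr$ is faithful.

\section{Interlude: functions for an independent untilt} \label{Sec:Constant}

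Fix a complete algebraically closed extension $C/\qpbr$. For an adic space $X$
over $\qpbr$ we put
\[
  X_{[C]} = X^\lozenge \times_{\Spd k} \Spd C.
\]
We always regard $X_{[C]}$ as a v-sheaf over $\Spd C$, or equivalently as a
sheaf on perfectoid spaces over $C$.

\begin{proposition} \label{Prop:Constant}
  Let $L/\qpbr$ be a finite extension, let $X/L$ be a smooth geometrically
  connected rigid analytic variety, and let $Y/C$ be any rigid analytic variety.
  Then every map $f \colon X_{[C]} \to Y^\lozenge$ over $\Spd C$ is constant,
  that is, it factors through a point of $Y(C)$.
\end{proposition}

The choice of structure map is essential. For instance, $(\Spa \qpbr)_{[C]}$ is
the diamond of the usual cover $\mathcal{Y}_{(0,\infty)}(C^\flat)$ of the
Fargues--Fontaine curve, which has many functions for the untilt given by the
first factor.

\paragraph \label{Par:Torus}
Let $\TT = \Spa \qpbr\langle T_1^{\pm 1}, \dotsc, T_n^{\pm 1} \rangle$.
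Adjoining compatible $p$-power roots of unity and $p$-power roots of the $T_i$
gives a perfectoid space $\tilde\TT$, which is a pro-\'etale torsor over $\TT$
under $\Gamma = \zp^n \rtimes \zp^\times$. Its tilt is
\[
  \Spa k(\!(t^{1/p^\infty})\!)
  \langle x_1^{\pm 1/p^\infty}, \dotsc, x_n^{\pm 1/p^\infty} \rangle,
\]
where $x_0 = 1 + t = (1, \zeta_p, \zeta_{p^2}, \dotsc)$ and
$x_i = (T_i, T_i^{1/p}, \dotsc)$ for $i \ge 1$. For $0 \le i \le n$ and
$N \ge 1$, let $\gamma_{i,N} \in \Gamma$ be the element that multiplies $x_i$ by
$x_0^{p^N}$ and fixes the other $x_j$. We have $\gamma_{i,N} \to 1$ as
$N \to \infty$.

Now consider the following tori over $C$, of dimension $n + 1$:
\[
  P_m = \Spa C\langle z_0^{\pm 1/p^m}, \dotsc, z_n^{\pm 1/p^m} \rangle, \quad
  P_\infty = \Spa C\langle z_0^{\pm 1/p^\infty}, \dotsc,
  z_n^{\pm 1/p^\infty} \rangle.
\]
For a perfectoid pair $(R, R^+)$ over $C$, a point of $P_\infty(R, R^+)$ is the
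same as a tuple $(x_0, \dotsc, x_n)$ of units of $R^{\flat+}$, via
$z_i^{1/p^m} = (x_i^{1/p^m})^\sharp$. A point of $\tilde\TT_{[C]}(R, R^+)$ is
such a tuple for which $x_0 - 1$ is a pseudo-uniformizer of $R^\flat$. This is
an open condition, so $\tilde\TT_{[C]}$ is an open subspace of $P_\infty$.

On this subspace each $z_0^{1/p^m} - 1$ is locally topologically nilpotent,
being congruent to $(x_0^{1/p^m} - 1)^\sharp$ modulo $p$. Since $\sharp$ is
multiplicative, the monomials $z^\nu = z_0^{\nu_0} \dotsm z_n^{\nu_n}$ satisfy
\begin{equation} \label{Eq:Action}
  \gamma_{i,N}^\ast z^\nu = z_0^{p^N \nu_i} z^\nu
  \qquad \text{for all } \nu \in \mathbb{Z}[1/p]^{n+1}.
\end{equation}

\begin{lemma} \label{Lem:Invariant}
  Let $W$ be a perfectoid space over $C$ with an action of $\underline\Gamma$
  and an equivariant \'etale map $W \to \tilde\TT_{[C]}$. Then every
  $\Gamma$-invariant function $F \in \OO(W)$ is locally equal to an element of
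  $C$.
\end{lemma}

\begin{proof}
  Every point of $W$ has an affinoid neighborhood $V$ such that $V \to P_\infty$
  is a composite of rational embeddings and finite \'etale maps. Rational
  subsets and finite \'etale covers descend to a finite stage of the tower (see
  \cite[Lemma~7.5]{Sch12} for the latter). So $V$ is the base change of an
  affinoid $V_m \to P_m$ of the same kind. Renaming each $z_i^{1/p^m}$ as $z_i$
  preserves \eqref{Eq:Action} and the topological nilpotence of $z_0 - 1$, so we
  may take $m = 0$.

  Let $A = \OO(V_0)$ and $\Sigma = (\mathbb{Z}[1/p] \cap [0, 1))^{n+1}$.
  Rational localizations and finite \'etale extensions commute with completed
  base change, and therefore
  \[
    \OO(V) = A \mathbin{\widehat\otimes}_{\OO(P_0)} \OO(P_\infty)
    = \widehat{\bigoplus}_{\nu \in \Sigma} \, A z^\nu.
  \]
  The same holds over every rational subset of $V_0$. Write
  $F \vert_V = \sum_{\nu \in \Sigma} F_\nu z^\nu$ with $F_\nu \in A$. As $V_0$
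  is \'etale over $P_0$, the operators $\partial_i = z_i \, \partial/\partial z_i$
  extend to continuous derivations of $A$. We claim that
  \begin{equation} \label{Eq:ODE}
    \partial_i F_\nu + \nu_i F_\nu = 0
    \qquad \text{for all } \nu \in \Sigma \text{ and } 0 \le i \le n.
  \end{equation}

  Fix $\nu$ and $i$. It is enough to prove \eqref{Eq:ODE} near each $C$-point of
  $V_0$. By the inverse function theorem, such a point has a rational
  neighborhood $B_0$ that maps isomorphically onto a closed polydisc in $P_0$.
  Its preimage $B \subseteq V$ then maps isomorphically onto an open subspace of
  $P_\infty$. As $B$ is a quasi-compact open subset of $W$, it is stable under an
  open subgroup of $\Gamma$, and hence under $\gamma = \gamma_{i,N}$ for all
  large $N$.

  By equivariance, $\gamma$ acts on $B$ by the formula \eqref{Eq:Action}. In
  particular, $\gamma^\ast$ preserves $\OO(B_0)$, where it is the substitution
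  $z_i \mapsto z_0^{p^N} z_i$. Index the summands of
  $\OO(B) = \widehat\bigoplus_\lambda \OO(B_0) z^\lambda$ by
  $\lambda \in (\mathbb{Z}[1/p]/\mathbb{Z})^{n+1}$. Then the continuous map
  $\gamma^\ast$ sends the summand of index $\lambda$ into the summand of index
  \[
    (\lambda_0 + p^N \lambda_i, \lambda_1, \dotsc, \lambda_n).
  \]
  This rule permutes the indices, and it fixes $\nu$ once
  $p^N \nu_i \in \mathbb{Z}$. Taking the component of index $\nu$ in the
  equation $\gamma^\ast F = F$, we find for all large $N$ that
  \[
    z_0^{p^N \nu_i} \cdot F_\nu(\dotsc, z_0^{p^N} z_i, \dotsc) = F_\nu(z)
    \qquad \text{on } B_0,
  \]
  where only the $i$th argument has been changed. Subtract $F_\nu(z)$, divide by
  $p^N$, and let $N \to \infty$ at each $C$-point of $B_0$. Since
  $z_0^{p^N} = \exp(p^N \log z_0)$ for large $N$, the result is
  \[
    \log z_0 \cdot (\partial_i F_\nu + \nu_i F_\nu) = 0.
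  \]
  The function $\log z_0$ is a nonzero element of the integral domain
  $\OO(B_0)$, so \eqref{Eq:ODE} follows.

  If $F_\nu \neq 0$, then \eqref{Eq:ODE} shows that the $p$-adic absolute value
  of $\nu_i$ is at most the operator norm of $\partial_i$ on the Banach space
  $A$. Thus the $\nu$ that occur in $F$ have bounded denominators, and
  $F \vert_V$ comes from a function on the smooth affinoid
  $V_0 \times_{P_0} P_r$ for some $r$. By \eqref{Eq:ODE} again, that function has
  differential zero. As $C$ is algebraically closed of characteristic zero, it
  is constant on each of the finitely many connected components.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Constant}]
  The variety $X$ is also smooth over $\qpbr$, so it is covered by open subsets
  $X'$ that admit an \'etale map to a torus $\TT$ as above
  \cite[Lemma~5.2]{Sch13}. Let $\Omega \subseteq X'_{[C]}$ be the preimage under
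  $f$ of an affinoid open $Y' \subseteq Y$, and put
  \[
    W = \Omega \times_{\TT_{[C]}} \tilde\TT_{[C]}.
  \]
  This is a perfectoid space \'etale over $\tilde\TT_{[C]}$, and a
  $\underline\Gamma$-torsor over $\Omega$. The map $f$ induces a
  $\Gamma$-invariant map of adic spaces $W \to Y'$ over $C$. Embed $Y'$ in a
  polydisc and apply Lemma~\ref{Lem:Invariant} to the coordinates. We find that
  $W$ is a disjoint union of $\Gamma$-stable open subspaces $W_y$, for
  $y \in Y'(C)$, such that $W_y \to Y'$ factors through $y$. These subspaces
  descend to $\Omega$. Letting $X'$ and $Y'$ vary, we obtain a partition of
  $X_{[C]}$ into open subsheaves on each of which $f$ is constant.

  It remains to see that $X_{[C]}$ is connected. Choose a point
  $\Spa L' \to X$ with $L'/L$ finite. Adjoining compatible $p$-power roots of a
  uniformizer to $L'$, we see that $(\Spa L')_{[C]}$ is covered by
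  $\Spa k(\!(t^{1/p^\infty})\!) \times_{\Spd k} \Spa C^\flat$. The latter is the
  perfected punctured open unit disc over $C^\flat$, so $(\Spa L')_{[C]}$ is
  connected. The fiber of $X_{[C]} \to (\Spa L)_{[C]}$ over a geometric point of
  rank one is $X_D^\lozenge$ for a complete algebraically closed field $D/L$. It
  is connected by hypothesis, and it meets the image of $(\Spa L')_{[C]}$
  because $L'$ embeds in $D$ over $L$. Hence all rank one points of $X_{[C]}$ lie
  in one connected component. Every point is a specialization of a rank one
  point, so $X_{[C]}$ is connected.
\end{proof}

\section{Descent along the Beauville--Laszlo map} \label{Sec:Descent}

We return to the setting of Section~\ref{Sec:Prelim}.

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
  Uniqueness holds because $I \mapsto I_{\Gr}$ is faithful. For existence we
  work in $\Shv(\Bun)$ and write the given map as
  \[
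    (x, g) \mapsto (\psi(x, g), g), \qquad \psi \colon I_{\Gr} \to J.
  \]
  Equivariance says that $\psi(x, hg) = \psi(x, g)$ for $h \in H$. Since $\Gr$
  covers the final object, $\psi$ factors through $I$ as soon as
  \[
    \psi(x, g_1) = \psi(x, g_2)
  \]
  for all pairs $(S, \PP)$, all $x \in I(S, \PP)$ and all
  $g_1, g_2 \in \Gr(S, \PP)$.

  Fix such data, and view $g_1$ and $g_2$ as sections of
  $\Gr \times_{\Bun} S \to S$. Let $S^\sharp$ be the untilt over $E$ attached to
  $g_1$, and use it to regard $S$ as a space over $\Spd E$. For each $j$ we have
  an $H$-invariant map over $S$,
  \[
    \theta_j \colon \Gr \times_{\Bun} S \to Y_j^\lozenge \times_{\Spd E} S,
    \qquad g \mapsto y_j(\psi(x, g), g_1).
  \]
  The two points $(\psi(x, g_1), g_1)$ and $(\psi(x, g_2), g_1)$ of $J_{\Gr}$
  have the same image in $\Gr$. By the hypothesis on $J$, it therefore suffices
  to show that $\theta_j(g_1) = \theta_j(g_2)$ for every $j$.

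  This is an equality between two maps $S^\sharp \to Y_j$ over $E$. The diagonal
  of $Y_j$ is Zariski closed, and a function on a perfectoid space is zero if it
  vanishes at all rank one points. As the formation of $\theta_j$ commutes with
  base change in $S$, we may assume that $S^\sharp = \Spa(C, \mathcal{O}_C)$
  with $C$ algebraically closed.

  Extend $E \to C$ to $\breve{E}$, so that $S = \Spd C$ lives over $\Spd k$. By
  Theorem~\ref{Thm:Fargues} we may identify $\PP$ with some $\PP_b$, where the
  class of $b$ lies in $B(G, \{\mu^{-1}\})$. Then
  \[
    \mathcal{M}_b \times_{\Spd k} \Spd C
    = \Gr \times_{\Bun \times \Spd k_E} S \subseteq \Gr \times_{\Bun} S.
  \]
  The section $g_1$ lies in this subsheaf by construction. The embeddings
  $k_E \to C^\flat$ determined by $g_1$ and $g_2$ differ by a power of
  Frobenius, so $\phi^r g_2$ also lies in it for some integer $r$.

  On this subsheaf $\theta_j$ is $\underline{G(\qp)}$-invariant. By
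  \S\ref{Par:Period}, it factors through a map
  \[
    (\mathcal{F}_b)_{[C]} = \mathcal{F}_b^\lozenge \times_{\Spd k} \Spd C
    \to Y_{j,C}^\lozenge
  \]
  over $\Spd C$. This map is constant by Theorem~\ref{Thm:Connected} and
  Proposition~\ref{Prop:Constant}. We conclude that
  $\theta_j(g_1) = \theta_j(\phi^r g_2) = \theta_j(g_2)$.
\end{proof}

\section{Functoriality of Igusa stacks} \label{Sec:Functoriality}

We now take up the notation of Theorem~\ref{Thm:B}, and abbreviate
$G^p = \underline{\mathsf{G}(\afp)}$. The letter $i$ denotes each of the maps
$\Sh \to \Sh'$, $\Gr \to \Gr'$ and $\Bun \to \Bun'$ induced by the morphism of
Shimura data.

\paragraph \label{Par:HT}
Of the Hodge--Tate period map we use only the formal properties that the
definitions presuppose. It lives over $\Spd E$, it is
$\underline{\mathsf{G}(\af)}$-equivariant with $G^p$ acting trivially on $\Gr$,
and it satisfies $\pi'_\HT \circ i = i \circ \pi_\HT$. These properties come
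with its construction in \cite{Han16} and \cite[Section~4.1]{PR24}, which is
reviewed in \cite[Section~4]{Kim25}. Indeed, $\pi_\HT$ records the
$\mathbf{B}_{\mathrm{dR}}^+$-lattices attached to the tautological de Rham local
systems. These local systems are compatible with Hecke translations and with
$i$, and $D_{\mathrm{dR}}$ commutes with pullback
\cite[Theorem~3.9(ii)]{LZ17}.

\paragraph \label{Par:Morphism}
Following \cite[Section~5]{Kim25}, a \textit{morphism of Igusa stacks} is a pair
$(f, \lambda)$. Here $f \colon \Igs \to \Igs'$ is a $G^p$-equivariant map of
v-stacks, and
$\lambda \colon \bar\pi'_\HT \circ f \cong i \circ \bar\pi_\HT$ is a
$G^p$-equivariant isomorphism, such that the resulting map
\[
  U \cong \Igs \times_{\Bun} \Gr \to \Igs' \times_{\Bun'} \Gr' \cong U'
\]
equals $i$. An \textit{isomorphism} from $(f_1, \lambda_1)$ to
$(f_2, \lambda_2)$ is a $G^p$-equivariant isomorphism $f_1 \cong f_2$ that
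carries $\lambda_1$ to $\lambda_2$.

The map $\bar\pi_\HT$ is faithful, because its base change along the cover $\BL$
is a map of v-sheaves. The same holds for $\bar\pi'_\HT$. Hence
\[
  I = \Igs, \qquad J = \Igs' \times_{\Bun'} \Bun
\]
are sheaves on $\Bun$ with actions of $G^p$, and
\[
  I_{\Gr} \cong U, \qquad
  J_{\Gr} = \Igs' \times_{\Bun'} \Gr \cong U' \times_{\Gr'} \Gr.
\]
By \S\ref{Par:HT}, we have a map over $\Gr$,
\[
  \Psi = (i, \pi_\HT) \colon I_{\Gr} \to J_{\Gr}.
\]

\begin{lemma} \label{Lem:Formal}
  The groupoid of morphisms of Igusa stacks $\Igs \to \Igs'$ is equivalent to
  the set of $G^p$-equivariant maps $I \to J$ in $\Shv(\Bun)$ whose pullback to
  $\Gr$ is $\Psi$.
\end{lemma}

\begin{proof}
  Equivariance aside, a pair $(f, \lambda)$ is a 1-morphism $I \to J$ over
  $\Bun$, and an isomorphism of pairs is a 2-morphism over $\Bun$. An
  equivariant structure on $f$ for which $\lambda$ is equivariant is a
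  2-morphism over $\Bun$ between the two natural maps $G^p \times I \to J$,
  subject to a cocycle condition. By \S\ref{Par:Sheaves}, 2-morphisms over
  $\Bun$ are unique when they exist, so every identity between them holds
  automatically. Such a structure therefore exists exactly when $I \to J$ is
  equivariant as a map of sheaves. It is then unique, and every isomorphism of
  pairs respects it. Finally, a map $U \to U' \times_{\Gr'} \Gr$ over $\Gr$
  equals $\Psi$ if and only if its first component is $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
  Let $G^p \times H$ act on $U$ through the Hecke action and the absolute
  Frobenius. The composite of $(\phi, \id)$ and $(\id, \phi)$ is the absolute
  Frobenius of $\Igs \times_{\Bun} \Gr$. So the two axioms of
  Definition~\ref{Def:Igusa} say precisely that $I_{\Gr} \cong U$ is
  $G^p \times H$-equivariant. In the same way, the axioms for $\Igs'$ and the
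  last sentence of \S\ref{Par:Gr} show that $G^p \times H$ acts diagonally on
  $J_{\Gr} \cong U' \times_{\Gr'} \Gr$. The maps $i$ and $\pi_\HT$ are Hecke
  equivariant, and like all maps of v-sheaves they commute with the absolute
  Frobenius. Hence $\Psi$ is $G^p \times H$-equivariant.

  For each neat compact open subgroup $K' \subseteq \mathsf{G}'(\af)$, let
  $Y_{K'}$ be the analytification of $\Sh_{K'}\gxp_E$, which is separated. The
  projections give maps over $\Spd E$,
  \[
    y_{K'} \colon U' \times_{\Gr'} \Gr \to
    \Sh_{K'}\gxp_{E'}^\lozenge \times_{\Spd E'} \Spd E = Y_{K'}^\lozenge.
  \]
  Since $U'$ is a subsheaf of $\varprojlim_{K'} \Sh_{K'}\gxp_{E'}^\lozenge$,
  these maps satisfy the hypothesis of Theorem~\ref{Thm:C}. Thus $\Psi$ is the
  pullback of a unique map $I \to J$. That map is $G^p$-equivariant, because
  $\Psi$ is and pullback to $\Gr$ is faithful. The set in
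  Lemma~\ref{Lem:Formal} therefore has exactly one element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
  Theorem~\ref{Thm:B} for $i = \id$ provides morphisms in both directions, each
  unique up to unique isomorphism. Their composites are morphisms of Igusa
  stacks, so by the same theorem they are isomorphic to the identities.
\end{proof}

\begin{remark}
  The proof does not use that $U$ and $U'$ are open, nor that the varieties
  $Y_{K'}$ are smooth. In particular, it also gives uniqueness for Igusa stacks
  of minimal compactifications, defined by the same two axioms, whenever
  $\pi_\HT$ is given on the compactification.
\end{remark}

\begin{thebibliography}{DvHKZ26}

\bibitem[ALM]{ALM}
J.~Ansch\"utz, A.-C.~Le~Bras, and L.~Mann, \emph{A 6-functor formalism for solid
quasi-coherent sheaves on the Fargues--Fontaine curve}, arXiv:2412.20968.

\bibitem[CS17]{CS17}
A.~Caraiani and P.~Scholze, \emph{On the generic part of the cohomology of
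compact unitary Shimura varieties}, Ann. of Math. (2) \textbf{186} (2017),
649--766.

\bibitem[DvHKZ24]{DvHKZ24}
P.~Daniels, P.~van Hoften, D.~Kim, and M.~Zhang, \emph{Igusa stacks and the
cohomology of Shimura varieties}, preprint, 2024.

\bibitem[DvHKZ26]{DvHKZ26}
P.~Daniels, P.~van Hoften, D.~Kim, and M.~Zhang, \emph{Igusa stacks and the
cohomology of Shimura varieties II}, arXiv:2603.24921.

\bibitem[Far20]{Far20}
L.~Fargues, \emph{$G$-torseurs en th\'eorie de Hodge $p$-adique}, Compos. Math.
\textbf{156} (2020), 2076--2110.

\bibitem[GL22]{GL22}
I.~Gleason and J.~Louren\c{c}o, \emph{On the connectedness of $p$-adic period
domains}, arXiv:2210.08625.

\bibitem[Han16]{Han16}
D.~Hansen, \emph{Period morphisms and variations of $p$-adic Hodge structure},
preprint, 2016.

\bibitem[Kim25]{Kim25}
D.~Kim, \emph{Uniqueness and functoriality of Igusa stacks}, arXiv:2504.15542.

\bibitem[LZ17]{LZ17}
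R.~Liu and X.~Zhu, \emph{Rigidity and a Riemann--Hilbert correspondence for
$p$-adic local systems}, Invent. Math. \textbf{207} (2017), 291--343.

\bibitem[PR24]{PR24}
G.~Pappas and M.~Rapoport, \emph{$p$-adic shtukas and the theory of global and
local Shimura varieties}, Camb. J. Math. \textbf{12} (2024), 1--164.

\bibitem[Rap18]{Rap18}
M.~Rapoport, \emph{Accessible and weakly accessible period domains}, appendix to
P.~Scholze, \emph{On the $p$-adic cohomology of the Lubin--Tate tower}, Ann.
Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 811--863.

\bibitem[Schn26]{Schn26}
F.~Schnelle, \emph{Igusa stacks for certain abelian-type Shimura varieties},
arXiv:2601.07383.

\bibitem[Sch12]{Sch12}
P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{116} (2012), 245--313.

\bibitem[Sch13]{Sch13}
P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum
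Math. Pi \textbf{1} (2013), e1.

\bibitem[Sch15]{Sch15}
P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties},
Ann. of Math. (2) \textbf{182} (2015), 945--1066.

\bibitem[Sch17]{Sch17}
P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SW20]{SW20}
P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry},
Annals of Mathematics Studies, vol.~207, Princeton University Press, 2020.

\bibitem[Sen80]{Sen80}
S.~Sen, \emph{Continuous cohomology and $p$-adic Galois representations},
Invent. Math. \textbf{62} (1980), 89--116.

\bibitem[Tat67]{Tat67}
J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen,
1966), Springer, 1967, pp.~158--183.

\bibitem[Wei17]{Wei17}
J.~Weinstein, \emph{$\mathrm{Gal}(\bar{\mathbb{Q}}_p/\mathbb{Q}_p)$ as a
geometric fundamental group}, Int. Math. Res. Not. IMRN (2017), no.~10,
2964--2997.

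\bibitem[Zha23]{Zha23}
M.~Zhang, \emph{A PEL-type Igusa stack and the $p$-adic geometry of Shimura
varieties}, preprint, 2023.

\end{thebibliography}

\end{document}
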